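\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[teo]{Definition}
\newtheorem{rk}[teo]{Remark}
\newtheorem{ex}[teo]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Twisted Burnside--Frobenius theory and growth]
{Twisted Burnside--Frobenius theory\\ and polynomial growth}
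\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Reidemeister number, twisted conjugacy classes, unitary dual,
Burnside--Frobenius theorem, polynomial growth, ICC group, linear group,
Gauss congruences}
\subjclass[2020]{20E45; 22D10; 22D25; 20F19; 37C25; 46L10}

\begin{abstract}
Fel'shtyn and Hill conjectured that the Reidemeister number of a group
automorphism is the number of fixed points of the induced map on the unitary
dual. We determine, for all finitely generated groups, when this is true. If the
group has polynomial growth, the two numbers agree as soon as one of them is
finite. In any other finitely generated group every automorphism, and even every
countable amenable group of outer automorphisms, fixes continuum many classes of
irreducible unitary representations. We also show that the variant which counts
only finite-dimensional representations fails for a solvable linear group, while
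its main intended application, the Gauss congruences, holds for all finitely
generated residually finite groups.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\begin{dfn}
An automorphism $\phi$ of a countable discrete group $G$ defines an action of $G$
on itself by $h\cdot g=hg\phi(h)^{-1}$. The orbits are the \emph{twisted
conjugacy classes}, or \emph{$\phi$-conjugacy classes}, and their number
$R(\phi)$ is the \emph{Reidemeister number}.

The automorphism also acts on the unitary dual $\wh G$, by
$\wh\phi[\pi]=[\pi\circ\phi]$. We write $S(\phi)$ for the cardinality of the
fixed set of $\wh\phi$, and $S_f(\phi)$ for the cardinality of its
finite-dimensional part.
\end{dfn}

For the identity automorphism of a finite group, the equality $R(\phi)=S(\phi)$
is the theorem of Burnside and Frobenius. Fel'shtyn and Hill \cite{FH} extended
it to all automorphisms of finite groups, and conjectured that it persists for
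infinite groups whenever the numbers involved are finite.

The conjecture was confirmed for finitely generated groups of type~I \cite{FT06}
and for two-step torsion-free nilpotent groups \cite{FIT}. Then Fel'shtyn,
Troitsky and Vershik \cite{FTV} found an automorphism of a group $\Z^2\rtimes\Z$
with $R(\phi)=4$ and $S(\phi)\ge5$. Attention turned to the number $S_f(\phi)$,
and Fel'shtyn and Troitsky \cite{FT07} proved that $R(\phi)=S_f(\phi)$ for almost
polycyclic groups. This left the range of validity of the original conjecture
undetermined. In particular it was not clear whether the extra fixed point of
\cite{FTV} is an accident of the example.

We show that extra fixed points are the rule, and that they are absent only in
polynomial growth. Our \textbf{main results} are the following.

\begin{enumerate}
\item \textbf{The twisted Burnside--Frobenius theorem for finitely generated
groups.} Let $\phi$ be an automorphism of a finitely generated group $G$. If $G$
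has polynomial growth, then $R(\phi)=S(\phi)$ whenever one of these numbers is
finite. Otherwise $S(\phi)=2^{\aleph_0}$ (Theorem~\ref{teo:main}).

So the equality holds in \emph{every} finitely generated group if $S(\phi)$ is
finite. If instead $R(\phi)$ is assumed finite, it holds exactly when the growth
is polynomial.

\item \textbf{Amenable groups of automorphisms.} If a countable group $G$ is not
FC-hypercentral, then every countable amenable subgroup of $\Out(G)$ has
continuum many common fixed points in $\wh G$ (Theorem~\ref{teo:amen}).

\item \textbf{Irreducibility of restrictions.} Let $G\ne\{e\}$ be a normal
subgroup of a countable group $\G$, with $\G/G$ amenable, such that each
nontrivial element of $\G$ has infinitely many $G$-conjugates. Then a generic
cyclic representation of $C^*_r(\G)$ is irreducible on $G$
(Theorem~\ref{teo:generic}). This is the source of the fixed points in (1)
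and~(2).

\item \textbf{The finite-dimensional variant fails for linear groups.} There is a
finitely generated torsion-free solvable subgroup of $\GL_{10}(\Q(y))$ with an
automorphism such that $R(\phi)=3\cdot2^{10}$ and $S_f(\phi)=2^{10}$
(Theorem~\ref{teo:linear}).
\end{enumerate}

The main application of the twisted Burnside--Frobenius theorem in
\cite{FT06,FT07} is a system of congruences. By (1) and (4), neither form of the
theorem can supply them for all finitely generated residually finite groups. We
prove them by a different count (Corollary~\ref{cor:gauss}). Here $\mu$ is the
M\"obius function.

\medskip
{\sc Gauss congruences.} {\it If $\phi$ is an automorphism of a finitely
generated residually finite group and $R(\phi^n)<\infty$, then $R(\phi^d)<\infty$
for all $d\mid n$, and}
$$
\sum_{d\mid n}\mu(n/d)\,R(\phi^d)\equiv0\pmod n .
$$

Some remarks on earlier work are in order.

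\begin{enumerate}
\item For $\phi=\mathrm{Id}$, the abundance of irreducible representations in (1)
is contained in the theorems of Thoma \cite{Thoma} and Glimm \cite{Glimm}. The
point for general $\phi$ is to find representations that are invariant.

\item The closest results that we know come from the theory of operator algebras.
Bratteli, Elliott, Evans and Kishimoto \cite{BEEK} characterized the actions of
compact abelian groups for which some faithful irreducible representation stays
irreducible on the fixed point algebra. Through the dual action, this bears on the
case of (3) in which $\G/G$ is abelian. Kishimoto \cite{Kish} constructed
invariant pure states for automorphisms of simple $C^*$-algebras with outer
powers. Our proof does not use these results. It combines Popa's local
quantization principle \cite{Popa} with F\o lner sets and Baire category.

\item The equality $R(\phi)=S_f(\phi)$ is known for residually finite groups of
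finite Pr\"ufer rank \cite{Tro25}, and is known to fail for an infinitely
generated residually finite group \cite{Tro16}. It was announced for all finitely
generated residually finite groups, together with the congruences, in the
preprint \cite{FT12}; later work treats it as a conjecture \cite{Tro25}. By (4)
it does not hold even for linear groups. For recent work on the congruences see
\cite{FS}.
\end{enumerate}

Twisted conjugacy classes label the fixed point classes of a map in Nielsen
theory. This is why one wants to realize the numbers $R(\phi^n)$ as numbers of
periodic points of a dynamical system, and to study the associated zeta functions
\cite{FH,FTZ}. Theorem~\ref{teo:main} says exactly when the unitary dual of a
finitely generated group is such a system.

\section{Preliminary Considerations}\label{sec:prelim}

We write $\tau_g$ for the inner automorphism $h\mapsto ghg^{-1}$. In the
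semidirect product $G\rtimes\la t\ra$, where $tgt^{-1}=\phi(g)$, we have
$h(gt)h^{-1}=hg\phi(h)^{-1}t$. So $g\mapsto gt$ identifies the twisted action with
the conjugation action of $G$ on the coset $Gt$. It follows that
$R(\tau_g\phi)=R(\phi)$, and that the stabilizer of $g$ under the twisted action
is $C_G(gt)=\Fix(\tau_g\phi)$. Passing to a quotient by a $\phi$-invariant normal
subgroup does not increase the Reidemeister number.

\begin{teo}[{\cite[Section 7]{FT07}; for finite groups \cite{FH}}]\label{teo:polyc}
If $G$ is almost polycyclic and one of the numbers $R(\phi)$, $S_f(\phi)$ is
finite, then they are equal.
\end{teo}

The next two lemmas are known; see \cite{Jabara,FT12} for the first and
\cite{Tro25} for the second. We recall the short proofs.

\begin{lem}\label{lem:jabara}
If $G$ is finitely generated and residually finite and $R(\phi)<\infty$, then
$\Fix(\tau_g\phi)$ is finite for every $g\in G$.
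\end{lem}

\begin{proof}
Consider a quotient of $G$ by a characteristic subgroup of finite index. Let
$m_1,\dots,m_r$ be the orders of the stabilizers of its twisted classes. Then
$r\le R(\phi)$ and $\sum_i1/m_i=1$. For bounded $r$ this equation has finitely many
solutions in positive integers, so the $m_i$ are bounded by a number $c$ that
depends only on $R(\phi)$. Every finite subset of $\Fix(\tau_g\phi)$ embeds in a
stabilizer in such a quotient. Hence it has at most $c$ elements.
\end{proof}

\begin{lem}\label{lem:finim}
If $R(\phi)<\infty$, then $S_f(\phi)$ is the maximum of the Reidemeister numbers
of the automorphisms induced on the finite quotients $G/H$ with $\phi(H)=H$. In
particular $S_f(\phi)\le R(\phi)$.
\end{lem}

\begin{proof}
Let $\pi$ be finite-dimensional and irreducible, and suppose that
$W\pi(g)W^{-1}=\pi(\phi(g))$ for all $g$. The function $f(g)=\Tr(\pi(g)W)$ is
constant on twisted classes, so it takes finitely many values. The operators
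$\pi(k)W$ span the full matrix algebra. Therefore every matrix coefficient of
$\pi$ is a linear combination of translates $g\mapsto f(gk)$, and takes finitely
many values too. Thus $\pi$ has finite image, and its kernel is $\phi$-invariant.
Any finite family of such representations factors through one finite quotient,
to which Theorem~\ref{teo:polyc} applies.
\end{proof}

\begin{dfn}
A group is \emph{ICC} if it is nontrivial and all its nontrivial conjugacy classes
are infinite. The elements with finite conjugacy class form a characteristic
subgroup, the \emph{FC-centre}. Factoring it out repeatedly, and taking unions at
limit ordinals, we arrive at a characteristic subgroup $H$ of $G$ such that $G/H$
is trivial or ICC. If $H=G$, then $G$ is called \emph{FC-hypercentral}.
\end{dfn}

\begin{teo}[\cite{DM,McLain}]\label{teo:mclain}
A finitely generated group is FC-hypercentral if and only if it is virtually
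nilpotent.
\end{teo}

By Gromov's theorem \cite{Gromov}, a finitely generated group has polynomial
growth if and only if it is virtually nilpotent. We use Gromov's theorem only to
translate between these two descriptions.

\begin{lem}\label{lem:relicc}
Let $G$ be ICC, and identify it with $\Inn(G)$. Then every nontrivial element of
$\Aut(G)$ has infinitely many $G$-conjugates.
\end{lem}

\begin{proof}
Suppose that $\psi$ has finitely many $G$-conjugates. Then it commutes with
$\tau_h$ for all $h$ in a normal subgroup $G_0$ of finite index. Since $G$ has
trivial centre, $\psi$ is the identity on $G_0$. For $g\in G$ and $h\in G_0$ we
obtain $\psi(g)h\psi(g)^{-1}=\psi(ghg^{-1})=ghg^{-1}$. So $g^{-1}\psi(g)$
centralizes $G_0$. It therefore has a finite conjugacy class, and is trivial.
\end{proof}

We need one theorem on von Neumann algebras. For a $\mathrm{II}_1$ factor with
normalized trace $\tr$, put $\|x\|_2=\tr(x^*x)^{1/2}$.

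\begin{teo}[{local quantization, \cite[Theorem A.1.2]{Popa}}]\label{teo:popa}
Let $N\subset M$ be $\mathrm{II}_1$ factors with $N'\cap M=\C$. For every finite
set $F\subset M$ and every $\delta>0$ there is a nonzero projection $q\in N$ such
that
$$
\|qxq-\tr(x)q\|_2<\delta\|q\|_2\qquad(x\in F).
$$
\end{teo}

Finally, we use the following form of Mycielski's theorem.

\begin{teo}[{\cite[Theorem 19.1]{Kechris}}]\label{teo:myc}
Let $X$ be a nonempty Polish space without isolated points. Let $Y\subset X$ be
comeagre and let $D\subset X\times X$ be meagre. Then $Y$ contains a Cantor set
$K$ such that $(x,x')\notin D$ for all distinct $x,x'\in K$.
\end{teo}

\section{Extensions and Irreducible Representations}\label{sec:extens}

Throughout this section
\begin{equation}\label{eq:ext}
1\longrightarrow G\longrightarrow\G\longrightarrow Q\longrightarrow1
\end{equation}
is an extension of countable groups such that $G\ne\{e\}$, the group $Q$ is
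amenable, and every nontrivial element of $\G$ has infinitely many
$G$-conjugates.

We identify $\g\in\G$ with the operator of left translation on $\ell^2(\G)$. Let
$A\subset B$ be the $C^*$-algebras, and $N\subset M$ the von Neumann algebras,
generated by $G$ and by $\G$. The Fourier coefficients of an element of $N'\cap M$
are square summable and constant on $G$-conjugacy classes. Hence $N'\cap M=\C$,
and $N$ and $M$ are $\mathrm{II}_1$ factors with trace
$\tr(x)=\la x\delta_e,\delta_e\ra$. Each $\g\in\G$ normalizes $N$. Inner products
are linear in the first variable.

The regular representation of $\G$ is very far from being irreducible on $G$. We
shall see that it nevertheless contains approximate copies of its own finite
pieces on which $N$ acts almost as the algebra of all operators. The first step
is to pass from $\|\cdot\|_2$ to the operator norm in Theorem~\ref{teo:popa}.

\begin{lem}\label{lem:proj}
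For every finite $F\subset\G$ and every $\eps>0$ there is a nonzero projection
$p\in N$ such that
\begin{equation}\label{eq:p}
\|p\g^{-1}\g'p\|\le\eps\qquad\text{for all distinct }\g,\g'\in F.
\end{equation}
\end{lem}

\begin{proof}
Let $E=F^{-1}F\setminus\{e\}$, and choose $\delta>0$ with $|E|\delta^2<\eps^2$.
The elements of $E$ have trace zero. By Theorem~\ref{teo:popa} there is a nonzero
projection $q\in N$ with $\|qxq\|_2<\delta\|q\|_2$ for $x\in E$.

The positive operator $(qxq)^*(qxq)=q(x^{-1}qx)q$ lies in $N$, because $x$
normalizes $N$. Let $f_x\in N$ be its spectral projection for the interval
$(\eps^2,\infty)$. Then $f_x\le q$ and $\tr(f_x)\le\delta^2\eps^{-2}\tr(q)$.
Hence $p=q-\bigvee_{x\in E}f_x$ is a nonzero projection in $N$. Since
$p\le q-f_x$, we have $\|pxp\|\le\|qxqp\|\le\eps$.
\end{proof}

Note that \eqref{eq:p} is inherited by subprojections of $p$. The next lemma is
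the only place where amenability is used. It produces a vector on which the
elements of $F$ act almost like elements of $N$.

\begin{lem}\label{lem:folner}
Let $F\subset\G$ be finite, let $\eps>0$, and let $p\in N$ be a nonzero
projection. There are a unit vector $\zeta\in p\,\ell^2(\G)$ and partial
isometries $n_\g\in N$, $\g\in F$, such that
\begin{equation}\label{eq:n}
\|n_\g\zeta-\g\zeta\|\le\eps,\qquad
\|n_\g^*n_\g\zeta-\zeta\|\le\eps,\qquad
n_\g n_\g^*\le\g p\g^{-1}.
\end{equation}
\end{lem}

\begin{proof}
The group $\G$ acts on $Q$ by left multiplication. Choose a finite nonempty set
$\Phi\subset Q$ such that the sets $\Phi_\g=\{q\in\Phi:\g q\in\Phi\}$ satisfy
$|\Phi\setminus\Phi_\g|\le\eps^2|\Phi|$ for $\g\in F$. Write
$p=\sum_{q\in\Phi}r_q$, where the $r_q\in N$ are orthogonal projections of equal
trace, and fix a projection $r\in N$ of that same trace.

Let $s_q\in\G$ be a preimage of $q\in\Phi$. The projections $s_qrs_q^{-1}$ and
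$r_q$ of the factor $N$ have equal trace. So there is a partial isometry
$w_q\in N$ with initial projection $s_qrs_q^{-1}$ and final projection $r_q$. The
operators $y_q=w_qs_q\in M$ satisfy
$$
y_q^*y_q=r,\qquad y_qy_q^*=r_q,\qquad y_q^*y_{q'}=0\quad(q\ne q').
$$
Put
$$
\zeta=\tr(p)^{-1/2}\sum_{q\in\Phi}y_q\delta_e,\qquad
n_\g=\sum_{q\in\Phi_\g}\g\,y_q\,y_{\g q}^*.
$$
The summands of $\zeta$ are orthogonal and have squared norm $1/|\Phi|$ after the
normalization. So $\zeta$ is a unit vector, and $p\zeta=\zeta$. Each summand of
$n_\g$ belongs to $N$, since it equals
$(\g w_q\g^{-1})(\g s_qs_{\g q}^{-1})w_{\g q}^*$ and $\g s_qs_{\g q}^{-1}\in G$.
Multiplying out, we get
$$
n_\g^*n_\g=\sum_{q\in\Phi_\g}r_{\g q},\qquad
n_\g n_\g^*=\g\Bigl(\sum_{q\in\Phi_\g}r_q\Bigr)\g^{-1},
$$
and
$$
n_\g\zeta=\tr(p)^{-1/2}\,\g\sum_{q\in\Phi_\g}y_q\delta_e .
$$
Thus $n_\g$ is a partial isometry with $n_\g n_\g^*\le\g p\g^{-1}$. Both
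$\|n_\g\zeta-\g\zeta\|^2$ and $\|n_\g^*n_\g\zeta-\zeta\|^2$ are equal to
$|\Phi\setminus\Phi_\g|/|\Phi|$.
\end{proof}

We regard an element $b=\sum b(\g)\g$ of $\C[\G]$ both as an operator and as a
vector of $\ell^2(\G)$. If $b$ is supported in $F$, put $n_b=\sum b(\g)n_\g\in N$.
Below, $O(\eps)$ denotes a number, vector or operator whose norm is at most $\eps$
times a constant depending only on $|F|$; we take $\eps\le1$.

\begin{lem}\label{lem:est}
Suppose that \eqref{eq:p} and \eqref{eq:n} hold. If $b,c\in\C[\G]$ are supported
in $F$ and have norm $1$ in $\ell^2(\G)$, then
\begin{align*}
\la c\zeta,b\zeta\ra&=\la c,b\ra+O(\eps), &
\|n_b\|&\le1+O(\eps),\\
n_b\zeta&=b\zeta+O(\eps), &
n_b^*c\zeta&=\la c,b\ra\zeta+O(\eps).
\end{align*}
\end{lem}

\begin{proof}
Let $\g\ne\g'$ in $F$. We have $\zeta=p\zeta$ and $n_\g=\g p\g^{-1}n_\g$. So
\eqref{eq:p} gives
$$
|\la\g'\zeta,\g\zeta\ra|\le\eps,\qquad
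\|n_\g^*n_{\g'}\|\le\eps,\qquad
\|n_\g^*\g'\zeta\|\le\eps .
$$
The first of these inequalities yields the first estimate. By the second,
$n_b^*n_b=\sum|b(\g)|^2n_\g^*n_\g+O(\eps)$, which bounds $\|n_b\|$. The estimate
for $n_b\zeta$ is immediate from \eqref{eq:n}. Finally,
$n_\g^*\g\zeta=n_\g^*n_\g\zeta+O(\eps)=\zeta+O(\eps)$, and together with the third
inequality this gives the estimate for $n_b^*c\zeta$.
\end{proof}

For a unit vector $\xi\in\ell^2(\G)$ let $\omega_\xi=\la\,\cdot\,\xi,\xi\ra$. Let
$X$ be the weak$^*$ closure of the set of these vector states of $B=C^*_r(\G)$. It
is a compact metrizable space, and the states $\omega_b$ with $b\in\C[\G]$ a unit
vector are dense in it. Its topology is that of pointwise convergence on $\G$. We
denote by $\pi_\omega$ the GNS representation of $\omega\in X$, and by
$\xi_\omega$ its cyclic vector.

For a finite set $E\subset\G$, an element $\sigma\in\G$ and $\eta>0$, let
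$U(E,\sigma,\eta)$ be the set of those $\omega\in X$ for which there is $a\in A$
with $\|a\|\le2$ and
$$
\bigl\|\pi_\omega(a\g)\xi_\omega-\omega(\g)\pi_\omega(\sigma)\xi_\omega\bigr\|<\eta
\qquad(\g\in E).
$$

\begin{lem}\label{lem:dense}
The set $U(E,\sigma,\eta)$ is open and dense in $X$.
\end{lem}

\begin{proof}
The square of the norm above is $\omega(x^*x)$, where $x=a\g-\omega(\g)\sigma$. For
fixed $a$ it depends continuously on $\omega$. So the set is open.

Let $b\in\C[\G]$ be a unit vector, and let $E'\subset\G$ be any finite set
containing $E\cup\{e,\sigma\}$. Let $F$ be the union of the supports of the
elements $\g b$, $\g\in E'$. For small $\eps$, choose $p$ by Lemma~\ref{lem:proj},
and then $\zeta$ and $n_\g$ by Lemma~\ref{lem:folner}. Put
$\xi=b\zeta/\|b\zeta\|$. By Lemma~\ref{lem:est}, $\|b\zeta\|=1+O(\eps)$ and
\begin{equation}\label{eq:near}
\omega_\xi(\g)=\la\g b,b\ra+O(\eps)=\omega_b(\g)+O(\eps)\qquad(\g\in E').
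\end{equation}
The operator $a=n_{\sigma b}n_b^*\in N$ has norm at most $1+O(\eps)$. For
$\g\in E$ the same lemma gives
$$
a\,\g b\zeta=\la\g b,b\ra\,n_{\sigma b}\zeta+O(\eps)
=\la\g b,b\ra\,\sigma b\zeta+O(\eps).
$$
Hence $a\g\xi=\omega_\xi(\g)\sigma\xi+O(\eps)$. By Kaplansky's density theorem we
may replace $a$ by an element of $A$ of no larger norm, changing the finitely many
vectors $a\g\xi$ as little as we wish. So $\omega_\xi\in U(E,\sigma,\eta)$ for
small $\eps$. Since $E'$ was arbitrary, \eqref{eq:near} shows that $\omega_b$ is in
the closure of $U(E,\sigma,\eta)$.
\end{proof}

\begin{lem}\label{lem:far}
Every nonempty open subset of $X$ contains two states whose restrictions to $A$
are at distance greater than $1$ in norm.
\end{lem}

\begin{proof}
The open set contains some $\omega_b$. Take $E'\ni e$, $F$ and $p$ as in the
previous proof, and write $p=p'+p''$ with nonzero projections $p',p''\in N$. Apply
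Lemma~\ref{lem:folner} to $p'$ and to $p''$. We obtain vectors $\zeta'$, $\zeta''$;
let $n'_\g$ be the partial isometries that come with $\zeta'$. Let $\xi'$ and
$\xi''$ be the normalizations of $b\zeta'$ and $b\zeta''$. By \eqref{eq:near},
both $\omega_{\xi'}$ and $\omega_{\xi''}$ lie in the open set if $E'$ is large and
$\eps$ is small.

For $\g,\g'\in F$ we have
$\|(n'_\g)^*\g'\zeta''\|\le\|p'\g^{-1}\g'p''\|$. The right-hand side is at most
$\eps$ if $\g\ne\g'$, and is zero if $\g=\g'$. Thus $(n'_b)^*b\zeta''=O(\eps)$,
whereas $(n'_b)^*b\zeta'=\zeta'+O(\eps)$. The positive operator
$h=n'_b(n'_b)^*\in N$ therefore satisfies
$$
\|2h-1\|\le1+O(\eps),\qquad
\la h\xi',\xi'\ra=1+O(\eps),\qquad
\la h\xi'',\xi''\ra=O(\eps).
$$
So the two vector states are at distance at least $2-O(\eps)$ on $N$. By
Kaplansky's theorem their distance on $A$ is the same.
\end{proof}

\begin{teo}\label{teo:generic}
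Under the assumptions on the extension \eqref{eq:ext}, the restriction
$\pi_\omega|_G$ is irreducible for all $\omega$ in a dense $G_\delta$ subset of
$X$. Among these restrictions there are continuum many pairwise inequivalent ones.
\end{teo}

\begin{proof}
Let $Y$ be the intersection of the countably many sets $U(E,\sigma,1/k)$. It is a
dense $G_\delta$ by Lemma~\ref{lem:dense}. Let $\omega\in Y$ and $\sigma\in\G$.
Exhausting $\G$ by finite sets, we find $a_k\in A$ with $\|a_k\|\le2$ such that
$$
\pi_\omega(a_k)\,\pi_\omega(\g)\xi_\omega\longrightarrow
\la\pi_\omega(\g)\xi_\omega,\xi_\omega\ra\,\pi_\omega(\sigma)\xi_\omega
\qquad(\g\in\G).
$$
The vectors $\pi_\omega(\g)\xi_\omega$ span a dense subspace. So the bounded
sequence $\pi_\omega(a_k)$ converges strongly to the rank one operator
$v\mapsto\la v,\xi_\omega\ra\pi_\omega(\sigma)\xi_\omega$. As $\sigma$ varies,
these operators and their adjoints generate the von Neumann algebra of all bounded
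operators. Hence $\pi_\omega|_G$ is irreducible.

Let $A_0$ be a countable dense subset of $A$. For $a\in A_0$ put
$$
D_a=\bigl\{(\omega,\omega')\in X\times X:\
|\omega'(x)-\omega(a^*xa)|\le\tfrac12\|x\|\ \text{ for all }x\in A\bigr\}.
$$
This set is closed. If it contained a product $V\times V'$ of nonempty open sets,
then any two states in $V'$ would be at distance at most $1$ on $A$, contrary to
Lemma~\ref{lem:far}. So $D=\bigcup_aD_a$ is meagre.

Suppose that $\omega,\omega'\in Y$ have equivalent restrictions
$\pi_\omega|_G\cong\pi_{\omega'}|_G$. Then $\omega'|_A$ is given by a unit vector
of the space of $\pi_\omega$. By irreducibility this vector is a limit of vectors
$\pi_\omega(a)\xi_\omega$ with $a\in A_0$. Hence $(\omega,\omega')\in D$.

By Lemma~\ref{lem:far} the space $X$ has no isolated points. Theorem~\ref{teo:myc}
now provides a Cantor set of states in $Y$ with pairwise inequivalent
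restrictions.
\end{proof}

\section{Groups of Polynomial Growth}\label{sec:poly}

An infinite virtually nilpotent group which is not virtually abelian has
infinite-dimensional irreducible representations. However, an automorphism with
finite Reidemeister number moves all of them.

\begin{teo}\label{teo:nilp}
Let $G$ be finitely generated and virtually nilpotent, and let $R(\phi)<\infty$.
Then every irreducible unitary representation $\pi$ with $\pi\circ\phi\cong\pi$
has finite image.
\end{teo}

\begin{proof}
We use induction on the Hirsch length, the case of a finite group being trivial.
Let $G$ be infinite. It has a torsion-free nilpotent characteristic subgroup of
finite index. The centre $Z\cong\Z^d$ of this subgroup is nontrivial and
characteristic in $G$, and $G$ acts on $Z$ through a finite group.

Consider the spectral measure of $\pi|_Z$ on the torus $\wh Z$. The spectral
projection of a $G$-invariant Borel set commutes with $\pi(G)$, so it is $0$ or
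$1$. The orbit space $\wh Z/G$ is compact and metrizable. Therefore the measure is
concentrated on a single finite orbit $\mathcal O$.

Since $\pi\circ\phi\cong\pi$, the orbit $\mathcal O$ is invariant under $\phi$.
Hence a character $\chi\in\mathcal O$ satisfies $\chi\circ\psi=\chi$ for an
automorphism of the form $\psi=\tau_g\phi$. The group $G$ is residually finite,
so by Lemma~\ref{lem:jabara} the map $\psi$ fixes no nontrivial element of the
torsion-free group $Z$. In additive notation, $\psi-1$ is injective on $Z$, and
its image has some finite index $k$. The character $\chi$ is trivial on this
image. It follows that all characters in $\mathcal O$ are trivial on $kZ$.

Thus $\pi$ factors through $G/kZ$. This group has smaller Hirsch length, and the
induced automorphism has finite Reidemeister number, so the induction hypothesis
applies.
\end{proof}

\section{The Twisted Burnside--Frobenius Theorem for Finitely Generated Groups}
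\label{sec:main}

Inner automorphisms act trivially on $\wh G$, so $\Out(G)$ acts on it.

\begin{teo}\label{teo:amen}
Let $G$ be a countable group which is not FC-hypercentral, and let $Q$ be a
countable amenable subgroup of $\Out(G)$. Then the set of points of $\wh G$ fixed
by $Q$ has cardinality $2^{\aleph_0}$.
\end{teo}

\begin{proof}
There is a characteristic subgroup $H$ such that $\ov G=G/H$ is ICC. Let
$\G\le\Aut(\ov G)$ be the preimage of the image of $Q$ in $\Out(\ov G)$. It is
countable, it contains $\ov G=\Inn(\ov G)$ as a normal subgroup, and $\G/\ov G$ is
amenable. By Lemma~\ref{lem:relicc} the assumptions of Section~\ref{sec:extens}
hold.

Theorem~\ref{teo:generic} gives continuum many unitary representations $\pi$ of
$\G$ whose restrictions to $\ov G$ are irreducible and pairwise inequivalent. For
$\psi\in\G$ and $g\in\ov G$ we have $\pi(\psi(g))=\pi(\psi)\pi(g)\pi(\psi)^{-1}$.
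So each restriction, pulled back to $G$, is a fixed point of $Q$. On the other
hand, the whole dual of a countable group has cardinality at most
$2^{\aleph_0}$.
\end{proof}

\begin{teo}[Twisted Burnside--Frobenius theorem]\label{teo:main}
Let $\phi$ be an automorphism of a finitely generated group $G$.
\begin{enumerate}
\item If $G$ has polynomial growth and one of the numbers $R(\phi)$, $S(\phi)$ is
finite, then $R(\phi)=S(\phi)=S_f(\phi)$.
\item If $G$ does not have polynomial growth, then $S(\phi)=2^{\aleph_0}$.
\end{enumerate}
In particular, $S(\phi)<\infty$ always implies $R(\phi)=S(\phi)$.
\end{teo}

\begin{proof}
(1) The group is virtually nilpotent, hence almost polycyclic. If $S(\phi)$ is
finite, then so is $S_f(\phi)$, and then $R(\phi)$ is finite by
Theorem~\ref{teo:polyc}. So we may assume that $R(\phi)<\infty$. Now
$S(\phi)=S_f(\phi)$ by Theorem~\ref{teo:nilp}, and $S_f(\phi)=R(\phi)$ by
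Theorem~\ref{teo:polyc}.

(2) By Theorem~\ref{teo:mclain} the group is not FC-hypercentral. Apply
Theorem~\ref{teo:amen} to the cyclic subgroup of $\Out(G)$ generated by $\phi$.
\end{proof}

\begin{cor}\label{cor:equiv}
For an automorphism $\phi$ of a finitely generated group $G$ with
$R(\phi)<\infty$, the following conditions are equivalent:
\begin{enumerate}
\item $R(\phi)=S(\phi)$;
\item $\wh\phi$ has at most countably many fixed points;
\item all fixed points of $\wh\phi$ are finite-dimensional;
\item $G$ has polynomial growth.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem~\ref{teo:main}, condition (4) implies the other three, and (2) implies
(4). Each of (1) and (3) implies (2); for (3) use Lemma~\ref{lem:finim}.
\end{proof}

\begin{ex}
The group $\Z^2\rtimes\Z$ of \cite{FTV} has exponential growth. So the
automorphism considered there, which has four twisted classes and four
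finite-dimensional fixed points, has continuum many infinite-dimensional fixed
points. The same happens for every automorphism with finite Reidemeister number of
an almost polycyclic group of exponential growth: the finite-dimensional fixed
points number $R(\phi)$, and there are continuum many others.
\end{ex}

\begin{rk}
One can form a zeta function from the numbers $S(\phi^n)$ when they are all
finite; compare \cite{FTZ}. By Theorem~\ref{teo:main}, for a finitely generated
group this is possible only in polynomial growth, and the function is then the
Reidemeister zeta function of $\phi$.
\end{rk}

For arbitrary countable groups, Theorem~\ref{teo:amen} reduces the last assertion
of Theorem~\ref{teo:main} to the following case, which we do not settle.

\medskip\noindent
\textbf{Question.} Let $G$ be an infinitely generated countable FC-hypercentral
group, and suppose that $S(\phi)$ is finite. Is $R(\phi)=S(\phi)$?

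\section{A Linear Counterexample}\label{sec:linear}

By Corollary~\ref{cor:equiv}, beyond polynomial growth one has to discard some
fixed points. We now show that keeping only the finite-dimensional ones can leave
too few, even in a linear group. The missing classes are detected by a sum of
residues. This invariant is the first cohomology of the sheaf of differentials on
the projective line, and no finite quotient sees it.

Two ingredients of the construction are familiar. Finitely generated solvable
groups with large centres go back to P.~Hall \cite{Hall}, and automorphisms that
invert the acting group were used for wreath products in \cite{GW}.

In the field $\Q(y)$ put
$$
w=\frac{y-1}{y+1},\qquad\lambda=\frac1{y^2-1},
$$
and consider the multiplicative groups
$$
E_1=\la2,\,y,\,y-1,\,y+1\ra,\qquad E_2=\la2,\,3,\,y\ra,\qquad
E_3=\la2,\,3,\,w\ra .
$$
They are free abelian of ranks $4$, $3$ and $3$. Let $\Lambda_i$ be the additive
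span of $E_i$. Thus
$$
\Lambda_1=\Z[\tfrac12][y^{\pm1},(y^2-1)^{-1}],\qquad
\Lambda_2=\Z[\tfrac16][y^{\pm1}],\qquad
\Lambda_3=\Z[\tfrac16][w^{\pm1}].
$$
Put $C=\Lambda_1+\Lambda_2+\lambda\Lambda_3$ and
$$
\rho(f)=\Res_{y=1}f\,dy+\Res_{y=-1}f\,dy .
$$

\begin{lem}\label{lem:res}
The map $\rho$ sends $C$ onto $\Z[\frac12]$ and induces an isomorphism
$C/3C\cong\Z/3$.
\end{lem}

\begin{proof}
Let $C_0=\Lambda_2+\lambda\Lambda_3$. Elements of $\Lambda_2$ have no poles at
$\pm1$. Since $\lambda\,dy=dw/2w$, a form $f\,dy$ with $f\in\lambda\Lambda_3$ has
no poles except at $y=\pm1$. So $\rho$ vanishes on $C_0$, by the residue theorem.

The differences of the numbers $0,1,-1$ are units of $\Z[\frac12]$. By partial
fractions, $\Lambda_1$ is therefore spanned over $\Z[\frac12]$ by the powers of
$y^{\pm1}$ and the functions $(y\pm1)^{-k}$, $k\ge1$. Hence
$\rho(\Lambda_1)=\Z[\frac12]$. The kernel of $\rho$ in $\Lambda_1$ is spanned by
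the powers of $y^{\pm1}$, the functions $(y\pm1)^{-k}$ with $k\ge2$, and
$(y-1)^{-1}-(y+1)^{-1}=2\lambda$. All of these lie in $C_0$. Indeed,
$(y-1)^{-1}=(w^{-1}-1)/2$ and $(y+1)^{-1}=(1-w)/2$ belong to $\Lambda_3$, and
$$
(y-1)^{-k}=\lambda w^{-1}(y-1)^{2-k},\qquad
(y+1)^{-k}=\lambda w\,(y+1)^{2-k}.
$$
So $\rho$ induces an isomorphism $C/C_0\cong\Z[\frac12]$. As $3C_0=C_0$, the lemma
follows.
\end{proof}

Let $U$ be the group of the $5\times5$ matrices
$$
[a,b,c]=\begin{pmatrix}1&a&c\\0&I_3&b^{\mathsf T}\\0&0&1\end{pmatrix},
$$
where $a\in\Lambda_1\times\Lambda_2\times\Lambda_3$,
$b\in\Lambda_1\times\Lambda_2\times\lambda\Lambda_3$ and $c\in C$. We identify $C$
with the central subgroup $\{[0,0,c]\}$. The commutator of $[a,0,0]$ and $[0,b,0]$
is $\sum a_ib_i\in C$, and these commutators generate $C$.

The group $E=E_1\times E_2\times E_3\cong\Z^{10}$ acts on $U$ by
$$
q[a,b,c]=[(q_ia_i),(q_i^{-1}b_i),c],\qquad q=(q_1,q_2,q_3).
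$$
This is conjugation by the diagonal matrix with entries
$1,q_1^{-1},q_2^{-1},q_3^{-1},1$. The automorphism $T[a,b,c]=[2a,2b,4c]$ of $U$
commutes with this action.

\begin{lem}\label{lem:T}
There are exactly three $T$-conjugacy classes in $U$. Each of them meets $C$ in a
coset of $3C$.
\end{lem}

\begin{proof}
On the abelian group $U/C$ the map $1-T$ is multiplication by $-1$, which is
bijective. So every class meets $C$, and two elements of $C$ can be $T$-conjugate
only by an element of $C$. On $C$ the map $1-T$ is multiplication by $-3$. Now use
Lemma~\ref{lem:res}.
\end{proof}

Define
$$
G=(U\times U)\rtimes E,\qquad q(u_1,u_2)q^{-1}=(q(u_1),q^{-1}(u_2)),
$$
and
$$
\phi(u_1,u_2)=(u_2,T(u_1)),\qquad\phi(q)=q^{-1}.
$$
Since $T$ commutes with $E$, these formulas define an automorphism of $G$.

\begin{teo}\label{teo:linear}
The group $G$ is a finitely generated torsion-free solvable subgroup of
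$\GL_{10}(\Q(y))$, and
$$
R(\phi)=3\cdot2^{10},\qquad S_f(\phi)=2^{10}.
$$
\end{teo}

\begin{proof}
The map $(u_1,u_2)q\mapsto(u_1q,\,u_2q^{-1})$ embeds $G$ in the product of two
copies of $U\rtimes E\le\GL_5(\Q(y))$. Clearly $G$ is solvable and torsion-free.
Each of the six coordinate subgroups of $U$, given by one entry $a_i$ or $b_i$, is
a cyclic $E$-module, and together they generate $U$. So $G$ is finitely generated.

\emph{The Reidemeister number.} On $E$ the twisted action is $q\mapsto h^2q$. It
has $2^{10}$ orbits and trivial stabilizers. Fix a representative $q$ of one
orbit. The $\phi$-classes lying over this orbit then correspond to the
$(\tau_q\phi)$-classes in $U\times U$. The element $(m_1,m_2)$ acts on
$(u_1,u_2)$ by
$$
(u_1,u_2)\longmapsto
\bigl(m_1\,u_1\,q(m_2)^{-1},\ m_2\,u_2\,(q^{-1}T(m_1))^{-1}\bigr).
$$
This replaces the product $u=u_1\,q(u_2)$ by $m_1uT(m_1)^{-1}$. Every pair is
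equivalent to $(u,1)$. Moreover, taking $m_2=q^{-1}T(m_1)$, we see that $(u,1)$ is
equivalent to $(m_1uT(m_1)^{-1},1)$. So these classes correspond to the
$T$-classes in $U$, and $R(\phi)=3\cdot2^{10}$ by Lemma~\ref{lem:T}. If $c\in C$
satisfies $\rho(c)=1$, then the three classes over $q$ are represented by the
elements $(jc,1)q$, $j=0,1,2$.

\emph{Finite quotients.} Let $H$ be a $\phi$-invariant normal subgroup of finite
index. It contains $(y^k,1,1)\in E$ for some $k\ge1$. We work in the first copy of
$U$. Taking a commutator with $[(s,0,0),0,0]$, where $s\in\Lambda_1$, we find
$[((y^k-1)s,0,0),0,0]\in H$. A further commutator with $[0,(1,0,0),0]$ shows that
the central element $(y^k-1)s$ belongs to $H$. For $s=(y-1)^{-k-1}$ we obtain
$$
c=\frac{y^k-1}{(y-1)^{k+1}}\in H,\qquad\rho(c)=1 .
$$
Hence the three classes over each $q$ have the same image in $G/H$, and $G/H$ has
at most $2^{10}$ twisted classes. The quotient $E/E^2$ has exactly $2^{10}$. By
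Lemma~\ref{lem:finim}, $S_f(\phi)=2^{10}$.
\end{proof}

\begin{rk}
By Mal'cev's theorem $G$ is residually finite, and it embeds in
$\GL_{10}(\mathbb R)$. So the questions in Sections 6 and 7 of \cite{FT07} have
negative answers already for linear groups. Among solvable linear groups in
characteristic zero the transcendental $y$ cannot be avoided. A finitely generated
solvable group of matrices over a number field has finite Pr\"ufer rank, and
\cite{Tro25} applies to it.
\end{rk}

\section{Congruences for Reidemeister Numbers}\label{sec:congr}

For the group of Section~\ref{sec:linear} we have
$S_f(\phi)<R(\phi)<S(\phi)$, so neither dual counts the twisted classes. To obtain
the congruences it is enough to have a finite substitute for the dual, one for
each $n$. The set $\mathcal R(\phi^n)$ of $\phi^n$-conjugacy classes will serve.
The automorphism $\phi$ permutes this set, and $\phi^n$ acts on it trivially,
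because $\phi^n(g)=g^{-1}g\,\phi^n(g)$.

For finite groups the next statement is the counting identity behind Shintani
descent \cite{Shintani}. We observe that it needs only finite stabilizers.

\begin{teo}\label{teo:descent}
Let $\phi$ be an automorphism of a group $G$ and let $n\ge1$. Suppose that
$R(\phi^n)<\infty$, and that $\Fix(\tau_g\phi^n)$ is finite for every $g\in G$.
Then for each divisor $d$ of $n$, the number $R(\phi^d)$ is equal to the number of
fixed points of $\phi^d$ on $\mathcal R(\phi^n)$.
\end{teo}

\begin{proof}
In $G\rtimes\la t\ra$ consider the set of commuting pairs
$$
P=\{(a,b)\in Gt^d\times Gt^n:\ ab=ba\},
$$
on which $G$ acts by conjugation. By assumption $C_G(b)$ is finite for every
$b\in Gt^n$. So is $C_G(a)\le C_G(a^{n/d})$ for every $a\in Gt^d$. Let
$m\in[0,\infty]$ be the sum, over the $G$-orbits in $P$, of the reciprocals of the
orders of the stabilizers. We compute $m$ in two ways.

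The orbits whose first coordinate lies in the $G$-class of a given $a$ contribute
$$
\frac{|\{b:(a,b)\in P\}|}{|C_G(a)|}.
$$
The set in the numerator is the coset $a^{n/d}C_G(a)$, so the contribution is $1$.
The $G$-classes in $Gt^d$ correspond to the $\phi^d$-conjugacy classes. Hence
$m=R(\phi^d)$.

Similarly, the $G$-class of a given $b$ contributes $|\{a:(a,b)\in P\}|/|C_G(b)|$.
The set in the numerator is empty or a coset of $C_G(b)$. It is nonempty exactly
when $t^dbt^{-d}$ is $G$-conjugate to $b$, that is, when $\phi^d$ fixes the
corresponding point of $\mathcal R(\phi^n)$. Hence $m$ is the number of these
fixed points.
\end{proof}

\begin{cor}[Gauss congruences]\label{cor:gauss}
Let $\phi$ be an automorphism of a finitely generated residually finite group, and
suppose that $R(\phi^n)<\infty$. Then $R(\phi^d)\le R(\phi^n)$ for all $d\mid n$,
and
$$
\sum_{d\mid n}\mu(n/d)\,R(\phi^d)
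$$
is a nonnegative multiple of $n$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:jabara}, applied to $\phi^n$, the assumptions of
Theorem~\ref{teo:descent} hold. This gives the inequality. By M\"obius inversion,
the sum is the number of points of $\mathcal R(\phi^n)$ whose least period under
$\phi$ is $n$. These points fall into orbits of length $n$.
\end{proof}

\end{document}
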